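\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand*{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PT}{\mathcal P(\T)}
\newcommand{\Pc}{\mathcal P_c(\T)}
\newcommand{\bp}{\mathbf p}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
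\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Random sequences, from rigidity to the Kazhdan property]{Random sequences of integers,\\ from rigidity to the Kazhdan property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kazhdan sets and Kazhdan constants; rigidity sequences; nullpotent sequences; random sets of integers; Riesz products; entropy}
\subjclass{22D10, 37A25, 42A55, 42A61, 43A46}

\begin{abstract}
Put each integer $n\ge1$ in a set $A$ independently with probability $p_n$. Badea, Grivaux and Matheron proved that, under a regularity condition and a decay condition, $A$ is almost surely nullpotent and Kazhdan if $\sum_{n\le N}p_n/\log N\to\infty$. Let $\Delta$ be the upper limit of this ratio. Under the same two conditions, we show that $A$ is a rigidity sequence if $\Delta=0$, a Kazhdan set if $\Delta>0$, and a set of recurrence exactly when $\Delta=\infty$. We compute the Kazhdan constant of $A$ as a function of $\Delta$, and we prove that the same function bounds the Kazhdan constants of all subsets of $A$ at once. For non-increasing $(p_n)$ we obtain necessary and sufficient conditions with no further hypothesis. When $\Delta$ is finite, every generating subsequence of $A$ is either rigid or Kazhdan. When $\Delta$ is infinite this fails, so a generating sequence can be nullpotent and non-Kazhdan without being rigid. We also determine the Borel class of the family of Kazhdan sets.
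\end{abstract}

\maketitle

\section{Introduction}

Badea, Grivaux and Matheron \cite{BGM} showed that rigidity sequences are nullpotent and non-Kazhdan, and that a suitable random sequence of integers is nullpotent and Kazhdan at the same time. The purpose of this paper is to give the second result its optimal form. Doing so also reveals a large class of sequences for which the first result has a converse.

\subsection{Kazhdan sets and their constants}
Let $\T$ be the unit circle and $m$ its normalized Lebesgue measure. We write $\PT$ for the space of probability measures on $\T$ with the weak topology, and $\Pc$ for the set of continuous ones. We set $\wh\mu(n)=\int z^n\,d\mu$, we identify a function $F$ with the measure $Fm$, and we denote by $\mu_{\#n}$ the image of $\mu$ under $z\mapsto z^n$.

The \emph{Kazhdan constant} $\kappa(Q)$ of a set $Q\subseteq\Z$ is the infimum of $\sup_{n\in Q}\|U^nx-x\|$ over all unitary operators $U$ without non-zero fixed vectors and all unit vectors $x$. By the spectral theorem,
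\[
\kappa(Q)^2=\inf\Bigl\{\sup_{n\in Q}\bigl(2-2\re\wh\mu(n)\bigr)\,;\ \mu\in\PT,\ \mu(\{1\})=0\Bigr\},
\]
and the choice $\mu=m$ gives $\kappa(Q)\le\sqrt2$. The set $Q$ is \emph{Kazhdan} if $\kappa(Q)>0$. Such a set is \emph{generating}, that is, it generates the group $\Z$. Since $\Z$ itself is Kazhdan, so is every additive basis of $\Z$. These constants are studied in \cite{BG2}. We shall use the following result of Badea and Grivaux \cite{BG1}; see \cite[Theorem 1.2]{BGM}.

\begin{theorem}\label{th:BG}
A generating set $Q\subseteq\Z$ is Kazhdan if and only if there is $\ep>0$ such that $\sup_{n\in Q}|\wh\mu(n)-1|\ge\ep$ for every $\mu\in\Pc$.
\end{theorem}

\subsection{Rigidity sequences and nullpotent sequences}
We identify an infinite set $B\subseteq\N$ with its increasing enumeration. It is a \emph{rigidity sequence} if some weakly mixing system is rigid along it. By \cite{BDLR,EG}, this holds if and only if $\wh\mu(n)\to1$ along $B$ for some $\mu\in\Pc$. It is useful to allow other limits.

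\begin{definition}
A measure $\nu\in\PT$ is a \emph{limit law} of $B$ if there is $\mu\in\Pc$ such that $\mu_{\#n}\to\nu$ as $n\to\infty$ in $B$.
\end{definition}

Thus $B$ is rigid exactly when $\delta_1$ is one of its limit laws. The sequence $B$ is \emph{nullpotent} if it tends to $0$ in some Hausdorff group topology on $\Z$. It is a \emph{$TB$-sequence} if this topology can be taken precompact, which amounts to saying that $z^n\to1$ along $B$ for infinitely many $z\in\T$. By \cite[Section 3a]{BGM}, $TB$-sequences are rigid, and rigidity sequences are nullpotent and non-Kazhdan.

\subsection{Random sequences}
Throughout, $\bp=(p_n)_{n\ge1}$ satisfies $0<p_n<1$ and $\sum p_n=\infty$. The $\xi_n$ are independent variables with values in $\{0,1\}$ and means $p_n$, and
\[
A=\{n\,;\ \xi_n=1\}=\{n_1<n_2<\cdots\},\qquad A_N=A\cap[1,N],\qquad \sigma(N)=\sum_{n\le N}p_n .
\]
Recall that $Q\subseteq\Z$ is a \emph{set of recurrence} if, in every measure-preserving system, every set of positive measure returns to itself with positive measure at some non-zero time belonging to $Q$. The result that we improve is \cite[Theorem 3.16]{BGM}.

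\begin{theorem}[Badea, Grivaux, Matheron]\label{th:BGM}
Assume that
\begin{enumerate}
\item[\rm(H1)] $\sigma(N)/\log N\to\infty$;
\item[\rm(H2)] $\sum_{n\le N}|p_{n+1}-p_n|=o(\sigma(N))$;
\item[\rm(H3)] $p_n=O(n^{-1+\ep})$ for every $\ep>0$.
\end{enumerate}
Then almost surely $A$ is nullpotent and Kazhdan, and all its translates are sets of recurrence.
\end{theorem}

Nullpotence comes from a theorem of Ruzsa \cite[Theorem 4]{R}, which needs only (H3). The other conclusions come from Bourgain's equidistribution theorem \cite{B}, and this is where (H1) enters. That route is closed when $p_n$ is of order $1/n$: Kahane and Katznelson \cite{KK} proved that $A$ is not dense in the Bohr group if $np_n$ is bounded.

There are nevertheless signs that logarithmic size should suffice. In a finite group $G$, a random set of $C\log|G|$ generators gives an expander \cite{AR}. Kadyrov \cite{Ka} has recently obtained lacunary Kazhdan sequences by sampling from the semigroup generated by six primes. These are nullpotent, by the finiteness theorem for $S$-unit equations, so the mere existence of a nullpotent Kazhdan sequence with $O(\log N)$ terms up to $N$ is known. Our concern is the exact threshold and the exact constant.

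\subsection{Structure of the paper}
For the sequence $\bp$, and for a set $B\subseteq\N$, put
\[
\Delta=\Delta(\bp)=\limsup_{N\to\infty}\frac{\sigma(N)}{\log N},\qquad
\Delta(B)=\limsup_{N\to\infty}\frac{\#(B\cap[1,N])}{\log N}.
\]
Under (H2) and (H3), or for any non-increasing $\bp$, we prove that almost surely $A$ behaves as follows (Theorems \ref{th:main} and \ref{th:dicho}).
\begin{center}
\begin{tabular}{l|ccc}
 & $\Delta=0$ & $0<\Delta<\infty$ & $\Delta=\infty$\\ \hline
rigidity sequence & yes & no & no\\
Kazhdan set & no & yes & yes\\
Kazhdan constant & $0$ & $\kappa_*(\Delta)$ & $\sqrt2$\\
translates that are sets of recurrence & none & none & all\\
all generating subsequences rigid or Kazhdan & yes & yes & no
\end{tabular}
\end{center}
The explicit function $\kappa_*$ is defined in Section \ref{s:prelim}, which also collects some estimates. Section \ref{s:laws} contains the main construction. Under (H3) alone, almost surely, \emph{every} infinite $B\subseteq A$ has as limit laws all measures of entropy at most $1/\Delta(B)$, and satisfies $\kappa(B)\le\kappa_*(\Delta(B))$ (Theorem \ref{th:laws}). So no way of choosing a subsequence does better than choosing it at random.

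In Section \ref{s:thresh} we establish the table. We then find exactly when the conclusion of Theorem \ref{th:BGM} holds for non-increasing $\bp$ (Corollary \ref{cor:iff}), and we answer Question 6.4 of \cite{BGM} (Proposition \ref{pr:borel}). Section \ref{s:open} lists some problems that remain.

\section{Preliminary facts}\label{s:prelim}

\subsection{Entropy}
We use the conventions $1/0=\infty$ and $1/\infty=0$. For $\nu\in\PT$, let $\Ent(\nu)=\int f\log f\,dm$ if $\nu$ has a density $f$, and $\Ent(\nu)=\infty$ otherwise. This functional is non-negative, convex and lower semicontinuous, and it vanishes only at $m$. The Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ} states that
\begin{equation}\label{eq:DV}
\Ent(\nu)=\sup\Bigl\{\int\phi\,d\nu\,;\ \phi\in C(\T,\mathbb R),\ \int e^{\phi}\,dm=1\Bigr\}.
\end{equation}
For $t\ge0$, let $\Lambda(t)=\log\int e^{t\re z}\,dm$, and let $\nu_t$ have density $e^{t\re z-\Lambda(t)}$. Then
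\[
\wh\nu_t(1)=\Lambda'(t),\qquad \Ent(\nu_t)=t\Lambda'(t)-\Lambda(t).
\]
Since $\Lambda''>0$ and $\nu_t\to\delta_1$ as $t\to\infty$, the first quantity increases from $0$ to $1$ and the second from $0$ to $\infty$. For $0<d<\infty$ we define
\begin{equation}\label{eq:kappa}
\rho(d)=\Lambda'(t)\quad\text{and}\quad\kappa_*(d)=\sqrt{2-2\rho(d)},\qquad\text{where}\quad t\Lambda'(t)-\Lambda(t)=\frac1d .
\end{equation}
With $\rho(0)=1$ and $\rho(\infty)=0$, the function $\kappa_*$ becomes an increasing homeomorphism of $[0,\infty]$ onto $[0,\sqrt2]$. Laplace's method gives $\kappa_*(d)\sim\sqrt{2\pi/e}\;e^{-1/d}$ as $d\to0$.

\subsection{Estimates for the random set}
We fix an infinite set $\mathcal N\subseteq\N$ along which $\sigma(N)/\log N\to\Delta$.

\begin{fact}\label{f:lln}
(a) Almost surely, $\sum_{n\le N}(\xi_n-p_n)z^n=o(\sigma(N))$ for every root of unity $z$. In particular $\#A_N\sim\sigma(N)$ and $\Delta(A)=\Delta$.

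(b) Under (H2), $\sum_{n\le N}p_nz^n=o(\sigma(N))$ for every $z\ne1$. If $z$ is not a root of unity, then $\sigma(N)^{-1}\sum_{n\le N}p_ng(z^n)\to\int g\,dm$ for every $g\in C(\T)$.
\end{fact}

\begin{proof}
Part (a) is Kolmogorov's strong law, since $\sum p_n/\sigma(n)^2<\infty$. Part (b) follows from
\begin{equation}\label{eq:abel}
|1-z|\,\Bigl|\sum_{n\le N}p_nz^n\Bigr|\le2+\sum_{n<N}|p_{n+1}-p_n|
\end{equation}
and the density of trigonometric polynomials in $C(\T)$.
\end{proof}

The next lemma is the usual exponential moment bound, with the coefficient of $\log N$ kept exact.

\begin{lemma}\label{l:master}
Almost surely, for every $\phi\in C(\T,\mathbb R)$, we have uniformly in $z\in\T$
\begin{equation}\label{eq:master}
\sum_{n\in A_N}\phi(z^n)\le\sum_{n\le N}p_n\bigl(e^{\phi(z^n)}-1\bigr)+\log N+o(\sigma(N)).
\end{equation}
\end{lemma}

\begin{proof}
Since $\#A_N\sim\sigma(N)$, it is enough to treat a countable dense set of functions. So let $\phi$ be a fixed real trigonometric polynomial, and put
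\[
X_N(z)=\sum_{n\le N}\Bigl(\xi_n\phi(z^n)-p_n\bigl(e^{\phi(z^n)}-1\bigr)\Bigr).
\]
As $\E e^{u\xi_n}\le\exp(p_n(e^u-1))$, the integrals $\int e^{X_N}dm$ form a positive supermartingale, which is almost surely bounded. The Lipschitz constant of $X_N$ is almost surely $O(N\sigma(N))$. Hence $X_N\ge\max X_N-1$ on an arc of measure at least $c/(N\sigma(N))$, where $c>0$ does not depend on $N$. It follows that $\max X_N\le\log N+\log\sigma(N)+O(1)$.
\end{proof}

\begin{corollary}\label{c:master}
The following hold almost surely.

\emph{(a)} Under \emph{(H2)}, for all $\mu\in\Pc$ and $\phi\in C(\T,\mathbb R)$,
\[
\sum_{n\in A_N}\int\phi\,d\mu_{\#n}\le\sigma(N)\int(e^\phi-1)\,dm+\log N+o(\sigma(N)).
\]

\emph{(b)} If $\Delta=\infty$, then $\sup_{z\in\T}\bigl|\sum_{n\le N}(\xi_n-p_n)z^n\bigr|=o(\sigma(N))$ along $\mathcal N$.
\end{corollary}

\begin{proof}
For (a), integrate \eqref{eq:master} against $\mu$, and use Fact \ref{f:lln}(b) and dominated convergence. For (b), take $\phi(w)=t\re(\zeta w)$ with $\zeta^4=1$ and $0<t\le1$. Since $e^u-1\le u+u^2$ on $[-1,1]$, we get
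\[
\re\Bigl(\zeta\sum_{n\le N}(\xi_n-p_n)z^n\Bigr)\le(t+o(1))\,\sigma(N)
\]
along $\mathcal N$, and $t$ is arbitrarily small.
\end{proof}

\subsection{From approximate limits to exact ones}
We metrize $\PT$ by
\[
\dist(\mu,\mu')=\sum_{h\ge1}2^{-h}|\wh\mu(h)-\wh{\mu'}(h)|.
\]
This distance is convex and bounded by $2$. For $\nu=\delta_1$, the following lemma is contained in \cite[Theorems 3.1, 4.1 and 4.3]{BGM}, and the averaging argument below is theirs.

\begin{lemma}\label{l:exact}
Let $B\subseteq\N$ be infinite and let $\nu\in\PT$. Suppose that for every $\ep>0$ the convex set
\[
\mathcal R_\ep=\Bigl\{\mu\in\PT\,;\ \limsup_{n\in B}\dist(\mu_{\#n},\nu)<\ep\Bigr\}
\]
is dense in $\PT$. Then $\nu$ is a limit law of $B$, and $\kappa(B)^2\le2-2\re\wh\nu(1)$.
\end{lemma}

\begin{proof}
The set $O_j$ of measures whose atoms all have mass less than $1/j$ is open, convex and dense, and $\bigcap_jO_j=\Pc$. In what follows $n$ ranges over $B$.

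Let $\mu\in\mathcal R_\ep$, let $V$ be an open ball around $\mu$, and let $j\ge1$. We first find $\mu'\in V\cap O_j\cap\mathcal R_{\ep/2}$ such that
\begin{equation}\label{eq:step}
\dist(\mu'_{\#n},\mu_{\#n})\le3\ep\quad\text{for all }n.
\end{equation}
Choose $t_0$ with $\dist(\mu_{\#n},\nu)<\ep$ for $n>t_0$. Given $t_{i-1}$, choose $\mu_i\in V\cap O_j\cap\mathcal R_{\ep/2}$ so close to $\mu$ that $\dist((\mu_i)_{\#n},\mu_{\#n})<\ep$ for $n\le t_{i-1}$. Then choose $t_i>t_{i-1}$ with $\dist((\mu_i)_{\#n},\nu)<\ep$ for $n>t_i$. For each $n$, the inequality $\dist((\mu_i)_{\#n},\mu_{\#n})<2\ep$ fails for at most one $i$. So the average $\mu'$ of $\mu_1,\dots,\mu_J$ satisfies \eqref{eq:step} if $J\ge2/\ep$.

Now let $V_0$ be a non-empty open set. By iteration we obtain measures $\mu^{(j)}\in\mathcal R_{2^{-j}}$ and open balls $V_j$ around $\mu^{(j)}$, of radius at most $2^{-j}$, such that $\overline{V_j}\subseteq V_{j-1}\cap O_j$ and $\dist(\mu^{(j+1)}_{\#n},\mu^{(j)}_{\#n})\le3\cdot2^{-j}$ for all $n$. The limit $\mu$ of the $\mu^{(j)}$ lies in $V_0\cap\Pc$, and $\limsup_n\dist(\mu_{\#n},\nu)\le7\cdot2^{-j}$ for every $j$. Thus the continuous measures with $\mu_{\#n}\to\nu$ are dense.

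Finally, choose $J$ such measures one after the other, each close enough to $\delta_1$. As above, we can arrange that for each $n$ all but at most one of them satisfy $\re\wh\mu(n)\ge\re\wh\nu(1)-1/J$. Their average is continuous and satisfies $\re\wh\mu(n)\ge\re\wh\nu(1)-3/J$ on $B$. Letting $J\to\infty$ gives the bound on $\kappa(B)$.
\end{proof}

\section{Limit laws along subsequences}\label{s:laws}

\subsection{An entropy criterion}
In part (a) of the next theorem, the exceptional null set depends neither on $B$ nor on $\nu$. In particular $B$ may be chosen with full knowledge of $A$.

\begin{theorem}\label{th:laws}
\emph{(a)} Assume \emph{(H3)}. Almost surely, the following holds for every infinite $B\subseteq A$: each $\nu\in\PT$ with $\Ent(\nu)\le1/\Delta(B)$ is a limit law of $B$, and
\[
\kappa(B)\le\kappa_*(\Delta(B)).
\]

\emph{(b)} Assume \emph{(H2)}. Almost surely, every limit law $\nu$ of $A$ satisfies $\Ent(\nu)\le1/\Delta$, and $\kappa(A)\ge\kappa_*(\Delta)$.
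\end{theorem}

Taking $\nu=\delta_1$ gives a first consequence.

\begin{corollary}\label{c:sparse}
Under \emph{(H3)}, almost surely every infinite $B\subseteq A$ with $\#(B\cap[1,N])=o(\log N)$ is a rigidity sequence.
\end{corollary}

The second consequence is that the bound in (a) is attained at every density.

\begin{corollary}\label{c:attained}
Assume \emph{(H2)} and \emph{(H3)}, and let $0<d\le\Delta$. Almost surely,
\[
\max\{\kappa(B)\,;\ B\subseteq A,\ \Delta(B)=d\}=\kappa_*(d).
\]
\end{corollary}

\begin{proof}
Suppose that $c_n\in(0,1]$ is non-increasing and that $\bp'=(c_np_n)$ satisfies $\Delta(\bp')=d$. Summation by parts shows that $\bp'$ inherits (H2). Keep each $n\in A$ independently with probability $c_n$. By Fact \ref{f:lln}(a) and Theorem \ref{th:laws}(b), the resulting set $B$ almost surely has $\Delta(B)=d$ and $\kappa(B)\ge\kappa_*(d)$. We conclude by Fubini's theorem and Theorem \ref{th:laws}(a).

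A constant sequence $(c_n)$ will do unless $d<\Delta=\infty$. In that case, choose $M_j\ge2$ such that $a_j=\log M_j/\sigma(M_j)$ is the minimum of $\log N/\sigma(N)$ over $2\le N\le M_j$, with $M_{j+1}\ge M_j^2$ and $a_{j+1}\le a_j/2$. The numbers $c'_n=\sum_{M_j\ge n}a_j$ decrease to $0$, and
\[
\sum_{n\le N}c'_np_n=\sum_ja_j\,\sigma(\min(N,M_j))
\]
is at most $4\log N$ for $N\ge2$ and at least $\log N$ for $N=M_j$. Take $c_n=\min(1,tc_n')$ with a suitable $t>0$.
\end{proof}

\subsection{Truncated Riesz products}\label{ss:riesz}
To give $z^n$ a prescribed density $f$ for all $n$ in a set $S$, one would like to use the product $\prod_{n\in S}f(z^n)$. A product of $j$ such factors should have size about $e^{j\Ent(f)}$ where its mass lies, as in the theory of multiplicative cascades \cite{KP}. We therefore cut it off slightly above this height. By Parseval's identity the truncated product has few large Fourier coefficients, and a new random frequency is unlikely to meet one. When it does, we skip that frequency. Frequent skipping is so improbable that we can afford a union bound over all subsets of $A$.

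We assume (H3) in this subsection. Fix a strictly positive trigonometric polynomial $f$ of mean $1$, a number $b>0$ and an integer $R\ge2$ such that
\[
\beta:=(1-1/R)\,b>\Ent(f).
\]
Choose $a$ with $\Ent(f)<a<\beta$. The derivative of $s\mapsto\int f^{1+s}dm$ at $0$ is $\Ent(f)$. Hence there are $s\in(0,1)$ and a real trigonometric polynomial $\psi$ with
\[
\psi\ge f^{1+s},\qquad\int\psi\,dm\le e^{as}.
\]
Let $H\ge R$ bound the degrees of $f$ and $\psi$. Choose an integer $L$ such that $\gamma=2/L$ satisfies $9\gamma\le1-a/\beta$, and set
\[
N_i=2^{L^i},\qquad J_i=(N_i,N_{i+R-1}].
\]
Note that $N_i^\gamma=N_{i-1}^2$ is a power of $2$. An \emph{arc of level $i$} is one of the $N_i^\gamma$ closed dyadic arcs of measure $N_i^{-\gamma}$. Implied constants may depend on the parameters just fixed.

\begin{proposition}\label{pr:block}
Almost surely, the following holds for all large $i$. Let $I$ be an arc of level $i$. Let $S\subseteq A\cap J_i$ be a set whose $l$-th smallest element is at least $e^{bl}$ for each $l$, and let $\lambda$ be a finite positive measure on $S$. Then there are a set $S'\subseteq S$ with $\lambda(S\setminus S')\le\lambda(S)/R$ and a probability measure $\mu$ on $I$ such that
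\[
|\wh\mu(hn)-\wh f(h)|\le1/R\qquad\text{for all }n\in S',\ 1\le h\le R .
\]
\end{proposition}

\begin{proof}
Write $N=N_i$. A \emph{word} is a sequence $(x_1,\dots,x_r)$ of distinct integers of $J_i$ with $x_j\ge e^{\beta(j-1)}$ for every $j$. Its length is $O(\log N)$, and its initial segments are words. To an arc $I$ of level $i$ and a word we attach functions $F_0,\dots,F_r$ by a deterministic rule. Put
\[
T_j=N^{2\gamma}e^{aj},\qquad F_0=N^\gamma\mathbf 1_I,\qquad G_j=F_j\,(F_j/T_j)^s,
\]
and let $Y_j=\{0\}\cup\{hx_l\,;\ l\le j,\ 1\le h\le R\}$. Call the index $j$ \emph{resonant} if
\[
|\wh F_{j-1}(y+hx_j)|>N^{-\gamma}\quad\text{or}\quad|\wh G_{j-1}(y+hx_j)|>N^{-\gamma}
\]
for some $y\in Y_{j-1}$ and some $0<|h|\le2H$. If $j$ is resonant, set $F_j=F_{j-1}$. Otherwise set
\[
F_j^*(z)=F_{j-1}(z)f(z^{x_j}),\qquad F_j=\min(F_j^*,T_j).
\]
All these functions vanish outside $I$, and $0\le G_j\le F_j\le T_j$.

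\begin{claim}\label{cl:det}
As $i\to\infty$, uniformly over arcs and words, we have $\int F_r\,dm=1+o(1)$, and $\wh F_r(hx_j)=\wh f(h)+o(1)$ for every non-resonant $j\le r$ and $1\le h\le R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:det}]
Let $j$ be non-resonant, let $\Theta$ be $F_{j-1}$ or $G_{j-1}$, and let $y\in Y_{j-1}$. For a trigonometric polynomial $\phi$ of degree at most $2H$, expanding $\phi$ gives
\begin{equation}\label{eq:indep}
\int\Theta(z)\,z^y\phi(z^{x_j})\,dm=\wh\Theta(y)\int\phi\,dm+O\bigl(\|\wh\phi\|_1N^{-\gamma}\bigr).
\end{equation}
Applying this to $G_{j-1}$ and $\psi$, with $y=0$, we get
\[
v_j:=\int F_j^*\,(F_j^*/T_j)^s\,dm\le e^{-as}\int G_{j-1}(z)\,\psi(z^{x_j})\,dm\le\int G_{j-1}\,dm+O(N^{-\gamma}).
\]
Both $\int G_j\,dm$ and $\|F_j^*-F_j\|_1$ are at most $v_j$. At a resonant index we have $G_j\le G_{j-1}$, and $\int G_0\,dm=N^{-\gamma s}$. Since $s<1$ and there are $O(\log N)$ steps, every $v_j$ is $O(N^{-\gamma s})$.

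Now apply \eqref{eq:indep} to $F_{j-1}$, first with $\phi=f$, then with $\phi(w)=w^hf(w)$ and $y=0$. For non-resonant $j$ this gives
\begin{align*}
\wh F_j(y)&=\wh F_{j-1}(y)+O(N^{-\gamma s})&&(y\in Y_{j-1}),\\
\wh F_j(hx_j)&=\wh f(h)\,\wh F_{j-1}(0)+O(N^{-\gamma s})&&(1\le h\le R).
\end{align*}
The first relation is trivial at a resonant index. Adding the $O(\log N)$ errors proves the claim.
\end{proof}

\begin{claim}\label{cl:prob}
Almost surely, for all large $i$ and all arcs of level $i$, every word of length $r$ with letters in $A$ has at most $r/R^2$ resonant indices.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:prob}]
Let $i$ be large, and fix an arc and a word $(x_1,\dots,x_{j-1})$. By Claim \ref{cl:det}, $\|G_{j-1}\|_2^2\le\|F_{j-1}\|_2^2\le2T_{j-1}$. So each of these two functions has at most $2N^{4\gamma}e^{a(j-1)}$ Fourier coefficients of modulus greater than $N^{-\gamma}$. Consequently there are $O(N^{4\gamma}e^{a(j-1)}\log N)$ choices of the next letter $x$ that make $j$ resonant. Any such letter satisfies $x\ge\max(N,e^{\beta(j-1)})$, so by (H3)
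\[
p_x\le x^{-1+\gamma}\le x^{-a/\beta}x^{-8\gamma}\le e^{-a(j-1)}N^{-8\gamma}.
\]
The sum of $p_x$ over these letters is therefore at most $N^{-3\gamma}$. The sum over all possible next letters is at most $\Sigma=1+\sigma(N_{i+R-1})$, and $\Sigma=N^{o(1)}$ by (H3).

Let $E\subseteq\{1,\dots,r\}$ with $\#E>r/R^2$. The letters of a word are distinct, so it lies in $A$ with probability $p_{x_1}\cdots p_{x_r}$. Summing over $x_r,x_{r-1},\dots,x_1$ in turn, we see that the expected number of words in $A$ of length $r$ whose resonant indices form $E$ is at most
\[
\Sigma^rN^{-3\gamma\#E}\le N^{-2\gamma}\bigl(\Sigma N^{-\gamma/R^2}\bigr)^r .
\]
Here we used both $\#E\ge1$ and $\#E>r/R^2$. Summing over the arcs, the sets $E$ and the lengths, we find that the probability of failure at level $i$ is at most
\[
N^{-\gamma}\sum_{r\ge1}\bigl(2\Sigma N^{-\gamma/R^2}\bigr)^r\le N_i^{-\gamma}.
\]
The Borel--Cantelli lemma finishes the proof of the claim.
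\end{proof}

It remains to order $S$ so that it becomes a word and its resonant elements carry little weight. At the steps $j\equiv1\pmod R$, let $x_j$ be the remaining element of largest $\lambda$-weight, ties being broken in a fixed way. At the other steps, let $x_j$ be the smallest remaining element.

Before step $j$, the first rule has been used $q=\lceil(j-1)/R\rceil$ times and the second rule $j-1-q$ times. So the $q$ heaviest and the $j-1-q$ smallest elements of $S$ have already been taken. The rank of $x_j$ by size is thus at least $j-q\ge(1-1/R)(j-1)$. This gives $x_j\ge e^{\beta(j-1)}$, so we have a word. Likewise $\lambda(\{x_j\})\le\lambda^*_{\lceil j/R\rceil}$, where $\lambda_1^*\ge\lambda_2^*\ge\cdots$ are the weights in decreasing order.

Let $E$ be the set of resonant indices. Claim \ref{cl:prob}, applied to the initial segments, gives $\#(E\cap[1,j])\le j/R^2$ for every $j$. By summation by parts,
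\[
\sum_{j\in E}\lambda(\{x_j\})\le\frac1{R^2}\sum_{j\le r}\lambda^*_{\lceil j/R\rceil}\le\frac{\lambda(S)}R .
\]
By Claim \ref{cl:det}, we may take $S'=\{x_j\,;\ j\notin E\}$ and $\mu=F_r\,m/\int F_r\,dm$.
\end{proof}

We now join the blocks together, and remove the exceptional frequencies by duality.

\begin{proposition}\label{pr:global}
Almost surely, for every $B\subseteq A$ with $\Delta(B)<1/b$ and every closed dyadic arc $I$, there is a probability measure $\mu$ on $I$ such that $|\wh\mu(hn)-\wh f(h)|\le6/R$ for $1\le h\le R$ and all large $n\in B$.
\end{proposition}

\begin{proof}
Choose $i_0$ so large that Proposition \ref{pr:block} applies for $i\ge i_0$, that $N_{i_0}^{-\gamma}\le m(I)$ and $N_{i_0}\ge2\pi R^2$, and that $\#(B\cap[1,x])\le b^{-1}\log x$ for $x\ge N_{i_0}$. Let $B_0=B\cap(N_{i_0+R},\infty)$, and consider the functions
\[
z\mapsto\re\bigl(\zeta(z^{hn}-\wh f(h))\bigr),\qquad n\in B_0,\quad1\le h\le R,\quad\zeta\in\T .
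\]
They are bounded by $2$. We want a probability measure on $I$ that gives each of them an integral at most $6/R$. By the Hahn--Banach theorem, it is enough to show that $\min_Ig\le6/R$ for every finite convex combination $g$ of these functions.

Let $\lambda(\{n\})$ be the total weight of the index $n$ in $g$. Choose a residue class modulo $R$ such that the intervals $(N_{i-1},N_i]$, with $i$ in this class, have total weight at most $1/R$. They contribute at most $2/R$ to $g$. The rest of $B_0$ is covered by the disjoint blocks $J_i$ with $i\ge i_0$ in the same class. Let $g_i$ be the part of $g$ coming from $J_i$.

For the first such $i$, choose an arc $I_i\subseteq I$ of level $i$. Given $I_i$, apply Proposition \ref{pr:block} to $S=B\cap J_i$. The resulting measure gives $g_i$ an integral at most $3\lambda(J_i)/R$, so $g_i(z_i)\le3\lambda(J_i)/R$ for some $z_i\in I_i$. Let $I_{i+R}\subseteq I_i$ be an arc of level $i+R$ containing $z_i$. Its measure is $N_{i+R-1}^{-2}$. Hence, for $z\in I_{i+R}$, $n\in J_i$ and $h\le R$,
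\[
|z^{hn}-z_i^{hn}|\le2\pi R/N_{i+R-1}\le1/R ,
\]
and $g_i\le4\lambda(J_i)/R$ on $I_{i+R}$. After finitely many steps we reach a subarc of $I$ on which $g\le6/R$.
\end{proof}

\subsection{Proof of Theorem \ref{th:laws}}
(a) Almost surely, Proposition \ref{pr:global} holds simultaneously for all $(f,b,R)$ as in Subsection \ref{ss:riesz} such that $b$ is rational and $f$ has coefficients in $\mathbb Q(i)$. Let $B\subseteq A$ be infinite, and let $\Ent(\nu)\le1/\Delta(B)$. If $\Delta(B)=\infty$, then $\nu=m$ and both assertions follow by taking $\mu=m$. So assume that $\Delta(B)<\infty$, and let $\ep>0$.

Convolve $\nu$ with a Fej\'er kernel, and then mix the result with a small multiple of $m$. The first operation makes the entropy finite and does not increase it, and the second strictly decreases it unless it is $0$. After a small change of the coefficients, we get an admissible $f$ with $\dist(f,\nu)<\ep/2$ and $\Ent(f)<1/\Delta(B)$. Choose a rational $b$ strictly between $\Ent(f)$ and $1/\Delta(B)$. Then choose $R$ with $(1-1/R)b>\Ent(f)$ and $6/R+2^{1-R}<\ep/2$.

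By Proposition \ref{pr:global}, every dyadic arc carries a measure belonging to the set $\mathcal R_\ep$ of Lemma \ref{l:exact}. The closure of this convex set contains all Dirac masses, so $\mathcal R_\ep$ is dense. By Lemma \ref{l:exact}, $\nu$ is a limit law of $B$ and $\kappa(B)^2\le2-2\re\wh\nu(1)$. To obtain $\kappa(B)\le\kappa_*(\Delta(B))$, take $\nu=\delta_1$ if $\Delta(B)=0$, and otherwise take $\nu=\nu_t$ with $t$ as in \eqref{eq:kappa} for $d=\Delta(B)$.

\smallskip
(b) We may assume that $\Delta>0$. Let $\nu$ be a limit law of $A$, and let $\int e^\phi dm=1$. Divide the inequality of Corollary \ref{c:master}(a) by $\sigma(N)$ and let $N\to\infty$ in $\mathcal N$. This gives $\int\phi\,d\nu\le1/\Delta$, so $\Ent(\nu)\le1/\Delta$ by \eqref{eq:DV}.

Next, we claim that
\begin{equation}\label{eq:avg}
\limsup_{N\in\mathcal N}\frac1{\#A_N}\sum_{n\in A_N}\re z^n\le\rho(\Delta)\qquad\text{for every }z\ne1.
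\end{equation}
At a root of unity the averages tend to $0$, by Fact \ref{f:lln}. At any other point, apply \eqref{eq:master} to $\phi(w)=t\re w-\Lambda(t)$ and use Fact \ref{f:lln}(b). The upper limit is then at most $(\Lambda(t)+1/\Delta)/t$ for every $t>0$. If $\Delta<\infty$, this equals $\rho(\Delta)$ for the value of $t$ in \eqref{eq:kappa}. If $\Delta=\infty$, it tends to $0$ with $t$. This proves \eqref{eq:avg}. By Fatou's lemma, $\inf_{n\in A}\re\wh\mu(n)\le\rho(\Delta)$ whenever $\mu(\{1\})=0$. In other words, $\kappa(A)\ge\kappa_*(\Delta)$. \qed

\section{Thresholds and dichotomies}\label{s:thresh}

Call $\bp$ \emph{regular} if it satisfies (H2) and (H3), or if it is non-increasing. A non-increasing sequence satisfies (H2), and also $np_n\le\sigma(n)$. So a regular sequence always satisfies (H2), and it satisfies (H3) whenever $\Delta<\infty$.

\subsection{Rigid below the threshold, Kazhdan above it}
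The following theorem removes the hypothesis (H1) from Theorem \ref{th:BGM}.

\begin{theorem}\label{th:main}
Let $\bp$ be regular. Almost surely,
\[
\kappa(A)=\kappa_*(\Delta),
\]
the limit laws of $A$ are exactly the measures of entropy at most $1/\Delta$, and the following hold.
\begin{enumerate}
\item[\rm(a)] If $\Delta=0$, then $A$ is a rigidity sequence, and even a $TB$-sequence.
\item[\rm(b)] If $\Delta>0$, then $A$ is a Kazhdan set.
\item[\rm(c)] If $\Delta<\infty$, then no translate of $A$ is a set of recurrence. If $\Delta=\infty$, then every translate is.
\end{enumerate}
\end{theorem}

For example, $p_n=c/(n+c)$ gives a nullpotent Kazhdan sequence for every $c>0$, however small. It also follows that every number in $(0,\sqrt2]$ is the Kazhdan constant of a nullpotent sequence.

The $TB$ property and the failure of recurrence require points rather than measures. They come from the next lemma, in which no truncation is needed. When $np_n$ is bounded, the failure of recurrence is close to the theorem of \cite{KK} quoted in the introduction.

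\begin{lemma}\label{l:points}
Let $(f_k)_{k\ge1}$ be deterministic continuous probability densities on $\T$. Suppose that the numbers
\[
\theta_k=k\,\|\wh f_k\|_1\Bigl(p_{n_k}\prod_{j<k}\|f_j\|_\infty\Bigr)^{1/2}
\]
are almost surely summable. Then almost surely the set of $z$ such that $z^{n_k}\in\supp f_k$ for all large $k$ is dense in $\T$.
\end{lemma}

\begin{proof}
Fix a closed dyadic arc $I$ and $K\ge1$. Put $F_K=\mathbf 1_I/m(I)$ and $F_k(z)=F_{k-1}(z)f_k(z^{n_k})$ for $k>K$, and let $M_k=\int F_k\,dm$. Given $n_1,\dots,n_{k-1}$, the probability that $n_k=n$ is at most $p_n$. So for $h\ne0$, Parseval's identity bounds the conditional expectation of $|\wh F_{k-1}(hn_k)|^2/p_{n_k}$ by $\|F_{k-1}\|_2^2$. Expanding $f_k$ and using Minkowski's inequality, we get
\[
\E\Bigl[\frac{|M_k-M_{k-1}|^2}{p_{n_k}}\Bigm|n_1,\dots,n_{k-1}\Bigr]\le\|\wh f_k\|_1^2\,\|F_{k-1}\|_2^2\le\|\wh f_k\|_1^2\,\frac{M_{k-1}}{m(I)}\prod_{j<k}\|f_j\|_\infty .
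\]
By Markov's inequality, with probability at least $1-1/K$ we have
\[
|M_k-M_{k-1}|\le\theta_k\sqrt{M_{k-1}/m(I)}\qquad\text{for all }k>K.
\]
If moreover $\sum_{k>K}\theta_k\le\sqrt{m(I)}/4$, then $1/2\le M_k\le3/2$ for all $k\ge K$, by induction. By compactness, some $z\in I$ then satisfies $z^{n_k}\in\supp f_k$ for all $k>K$. The probability of these two events tends to $1$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The value of $\kappa(A)$ and the description of the limit laws follow from Theorem \ref{th:laws}, since $\Delta(A)=\Delta$. When $\Delta=\infty$, part (a) of that theorem is trivial for $B=A$, so (H3) is not needed. This proves (b), and the rigidity in (a).

Suppose that $\Delta<\infty$. Then (H3) and $\Delta(A)=\Delta$ give, almost surely,
\begin{equation}\label{eq:decay}
\liminf_{k\to\infty}\frac1k\log\frac1{p_{n_k}}\ge\frac1\Delta .
\end{equation}
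If $\Delta=0$, the quantity under the lower limit tends to infinity almost surely. By the Borel--Cantelli lemma, there is a deterministic non-decreasing sequence $c_k\ge1$, tending to infinity, such that almost surely $p_{n_k}\le e^{-2kc_k}$ for large $k$. Let $f_k$ be the triangular density centered at $1$ of height $e^{c_k}$. Its Fourier coefficients are non-negative, so $\|\wh f_k\|_1=e^{c_k}$, and eventually $\theta_k\le ke^{c_k-kc_k/2}$. By Lemma \ref{l:points}, $z^{n_k}\to1$ on a dense set. This completes (a).

For any finite $\Delta$, choose $\eta>0$ and a smooth density $f$ that vanishes where $|w-1|<\eta$ and has $\log\|f\|_\infty<1/\Delta$. By \eqref{eq:decay}, Lemma \ref{l:points} applies with $f_k=f$. Given $y\in\Z$, it provides $z$ with $|z^y-1|<\eta/2$ and $|z^{n_k}-1|\ge\eta$ for large $k$. Then $|z^{n_k+y}-1|\ge\eta/2$ for large $k$. If $z'$ is not a root of unity, the points $(z^r,z'^r)$ with $r\in(A+y)\setminus\{0\}$ stay away from $(1,1)$. So under the rotation of $\T^2$ by $(z,z')$, a small ball never returns to itself at these times.

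Finally let $\Delta=\infty$. By Corollary \ref{c:master}(b) and Fact \ref{f:lln}, the averages of $z^{n+y}$ over $n\in A_N$ converge pointwise to $\mathbf 1_{\{1\}}(z)$ along $\mathcal N$. In a measure-preserving system, the spectral measure $\mu$ of the indicator of a set of positive measure has an atom at $1$. Hence $\wh\mu(n+y)\ne0$ for infinitely many $n\in A$, which is the required recurrence.
\end{proof}

\begin{remark}
Neither (H2) nor (H3) can simply be dropped. If $p_n=2^{-n}$ for odd $n$ and $p_n=(\log n)/n$ for even $n$, then (H3) holds and $\Delta=\infty$, but $A\subseteq2\Z$ with positive probability. If $p_n=1/2$ on the intervals $[2^{2^j},2^{2^j}+j]$ and $p_n=2^{-n}$ elsewhere, then (H2) holds and $\Delta=0$. However $A-A=\Z$ almost surely, so $A$ is Kazhdan.
\end{remark}

\subsection{Non-increasing probabilities}
For monotone $\bp$, Ruzsa's sufficient condition for nullpotence is also necessary. He observed this for $p_n=n^{-d}$ with $0<d<1$; see \cite{R}.

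\begin{proposition}\label{pr:null}
Let $\bp$ be non-increasing. If $\log\sigma(N)=o(\log N)$, then $A$ is almost surely nullpotent. Otherwise there is $r$ such that, almost surely, every integer can be written as $x_1+\dots+x_r-x_{r+1}-\dots-x_{2r}$ with arbitrarily large $x_j\in A$. In that case $A$ is not nullpotent.
\end{proposition}

\begin{proof}
In the first case (H3) holds, because $np_n\le\sigma(n)$, and Ruzsa's theorem applies. In the second case, choose $r$ such that $\sigma(N)^r\ge N^2$ for infinitely many $N$, and consider only these $N$. Fix $y\in\Z$ and $M\ge1$, and put $S_N(z)=\sum_{M<n\le N}\xi_nz^n$. The number of representations of $y$ with all $x_j\in A\cap(M,N]$ is
\[
\int|S_N(z)|^{2r}\re(z^y)\,dm .
\]
The set where $\re z^y<0$ stays away from $1$. On this set $\E S_N$ is bounded, by \eqref{eq:abel}, so Rosenthal's inequality gives $\E|S_N|^{2r}=O(\sigma(N)^r)$ there. By Fatou's lemma, the negative part of the integrand almost surely has integral $O(\sigma(N)^r)$ along a subsequence.

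On the arc $|\arg z|\le1/N$, we have $|S_N|\ge\frac12\#(A\cap(M,N])$ and $\re z^y\ge\frac12$ once $N\ge|y|$. So for large $N$ the positive part has integral at least $c\,\sigma(N)^{2r}/N\ge cN\sigma(N)^r$, with $c>0$. A representation therefore exists.

If $A$ tended to $0$ in a group topology, every neighborhood of $0$ would contain $1$, so the topology would not be Hausdorff.
\end{proof}

Together with Theorem \ref{th:main}, this gives necessary and sufficient conditions.

\begin{corollary}\label{cor:iff}
Let $\bp$ be non-increasing. The probability that $A$ is both nullpotent and Kazhdan is $1$ if
\[
\limsup_{N\to\infty}\frac{\sigma(N)}{\log N}>0\qquad\text{and}\qquad\lim_{N\to\infty}\frac{\log\sigma(N)}{\log N}=0,
\]
and is $0$ otherwise. The full conclusion of Theorem \ref{th:BGM} holds if and only if the second condition holds and the upper limit in the first is infinite.
\end{corollary}

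\begin{remark}
For non-increasing $\bp$, condition (H3) is also necessary in Theorem \ref{th:laws}(a). If it fails, choose for each integer one representation as in Proposition \ref{pr:null}, with sufficiently large terms. Together these terms form an additive basis $B\subseteq A$ with $\Delta(B)=0$, and $B$ is Kazhdan.
\end{remark}

\subsection{When non-Kazhdan implies rigid}
For finite $\Delta$, the implication ``rigid $\Rightarrow$ non-Kazhdan'' of \cite{BGM} can be reversed on all generating subsequences of $A$.

\begin{theorem}\label{th:dicho}
Let $\bp$ be regular. The following hold almost surely.
\begin{enumerate}
\item[\rm(a)] If $\Delta<\infty$, an infinite set $B\subseteq A$ is rigid if and only if $\Delta(B)=0$. It is Kazhdan if and only if it is generating and $\Delta(B)>0$.
\item[\rm(b)] If $\Delta=\infty$, some infinite generating set $B\subseteq A$ is neither rigid nor Kazhdan.
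\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\Delta(B)=0$, then $B$ is rigid by Corollary \ref{c:sparse}, and hence non-Kazhdan. Suppose that $\Delta(B)>0$, and choose $t$ with $t\Delta(B)>2(\Delta+1)$. Take a continuous $\phi\ge0$ with $\phi(1)=t$ and $\int(e^\phi-1)\,dm\le1$. There is $\ep>0$ such that $\int\phi\,d\nu\ge t/2$ whenever $|\wh\nu(1)-1|<\ep$. For $\mu\in\Pc$, Corollary \ref{c:master}(a) gives
\[
\frac t2\,\#\{n\in A_N\,;\ |\wh\mu(n)-1|<\ep\}\le(\Delta+1+o(1))\log N .
\]
So $|\wh\mu(n)-1|\ge\ep$ for infinitely many $n\in B$. Thus $B$ is not rigid, and by Theorem \ref{th:BG} it is Kazhdan if it is generating.

(b) Fix $q\ge2$ and $M\ge1$. For $l\in\{0,1\}$, put
\[
P_l(z)=\frac q{\sigma(N)}\sum_{\substack{n\in A\cap(M,N]\\ n\equiv l\bmod q}}z^n .
\]
The estimate of Corollary \ref{c:master}(b) remains true for the sum over one residue class, as one sees by averaging over rotations by $q$-th roots of unity. So along $\mathcal N$ we may replace $\xi_n$ by $p_n$ in $P_l$, with a uniform error $o(1)$. Fact \ref{f:lln}(b) then gives $P_l(1)\to1$, and (H2) gives $\|P_1-zP_0\|_\infty\to0$.

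Start with $M_0=q_0=1$. At step $j$, choose a multiple $q_j$ of $q_{j-1}$ with $q_j>jM_{j-1}$. Then choose $M_j>M_{j-1}$ such that the polynomials $P_{j,l}$ defined by $(q,M,N)=(q_j,M_{j-1},M_j)$ satisfy
\[
|P_{j,l}(1)-1|<1/j,\qquad\|P_{j,1}-zP_{j,0}\|_\infty<1/j .
\]
Let $B$ be the set of all their frequencies. Each $n\in B$ is either at most $M_{j-1}$, or congruent to $0$ or $1$ modulo $q_j$. Hence $z_j=e^{2\pi i/q_j}\ne1$ satisfies $\sup_{n\in B}|z_j^n-1|\le2\pi/j$, and $B$ is not Kazhdan.

Suppose that $\mu\in\PT$ and $\wh\mu(n)\to1$ along $B$. Then $z^n\to1$ in $L^1(\mu)$ along $B$, so $P_{j,0}$ and $P_{j,1}$ tend to $1$ in $L^1(\mu)$. This forces $z=1$ almost everywhere, that is, $\mu=\delta_1$. So $B$ is not rigid. Applying this to Dirac masses at roots of unity shows that $B$ is generating.
\end{proof}

It is shown in \cite{BGM} that neither of the two necessary conditions for rigidity is sufficient. Applying (b) to a sequence $\bp$ as in Theorem \ref{th:BGM} shows that they are not sufficient together.

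\begin{corollary}
There is a generating sequence that is nullpotent and non-Kazhdan but is not a rigidity sequence.
\end{corollary}

\subsection{The complexity of the Kazhdan property}
Let $\mathcal K\subseteq\{0,1\}^\Z$ be the family of Kazhdan sets, and $\neg\mathcal K_0$ the family of generating non-Kazhdan sets. Question 6.4 of \cite{BGM} asks whether they are Borel. Compactness shows that they are, and Theorem \ref{th:dicho} gives their exact class.

\begin{proposition}\label{pr:borel}
The family $\mathcal K$ is $G_{\delta\sigma}$ and not $F_{\sigma\delta}$. The family $\neg\mathcal K_0$ is $F_{\sigma\delta}$ and not $G_{\delta\sigma}$.
\end{proposition}

\begin{proof}
Let $\mathcal U_{j,l}$ be the family of sets $Q$ with the following property: every probability measure $\mu$ on $C_l=\{z\in\T\,;\ |z-1|\ge1/l\}$ satisfies $|\wh\mu(n)-1|>1/j$ for some $n\in Q$. These measures form a compact set, so finitely many $n\in Q$ suffice, and $\mathcal U_{j,l}$ is open. A measure with no atom at $1$ is a limit in total variation of probability measures carried by the sets $C_l$. It follows that $\mathcal K=\bigcup_j\bigcap_l\mathcal U_{j,l}$. Since the generating sets form an open family, both upper bounds follow.

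Fix a realization of $A$ for $p_n=1/(n+1)$ that contains $1$, satisfies Theorem \ref{th:dicho}(a), and has $\log n_k\sim k$. For $\alpha\in\N^\N$, put
\[
Q_\alpha=\{1\}\cup\bigl\{n_k\,;\ 2^i\le k<2^i(1+1/\alpha_i)\text{ for some }i\ge1\bigr\}.
\]
The map $\alpha\mapsto Q_\alpha$ is continuous, and $\Delta(Q_\alpha)=0$ exactly when $\alpha_i\to\infty$. So $Q_\alpha\in\neg\mathcal K_0$ if $\alpha_i\to\infty$, and $Q_\alpha\in\mathcal K$ otherwise. The set of sequences tending to infinity is not $G_{\delta\sigma}$ in $\N^\N$ \cite[Section 23]{Ke}, which proves both lower bounds.
\end{proof}

\section{Some open questions}\label{s:open}

Our arguments use the independence of the $\xi_n$ in an essential way. They do not decide whether $\{2^i3^j\}$ is rigid or Kazhdan \cite[Questions 6.1 and 6.2]{BGM}. Two problems also remain within the random model.

Corollary \ref{c:sparse} produces measures, whereas Theorem \ref{th:main}(a) produces points, but only for $A$ itself.

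\begin{question}
Under (H3), is it almost surely true that every infinite $B\subseteq A$ with $\Delta(B)=0$ is a $TB$-sequence?
\end{question}

Without (H2), the number $\Delta$ gives only an upper bound for $\kappa(A)$, since $\bp$ may concentrate on Bohr sets.

\begin{question}
Under (H3) alone, is there a tractable condition on $\bp$ that is equivalent to $A$ being almost surely Kazhdan?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} N. Alon and Y. Roichman, \emph{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem{BG1} C. Badea and S. Grivaux, \emph{Kazhdan sets in groups and equidistribution properties}, J. Funct. Anal. \textbf{273} (2017), 1931--1969.

\bibitem{BG2} C. Badea and S. Grivaux, \emph{Kazhdan constants, continuous probability measures with large Fourier coefficients and rigidity sequences}, Comment. Math. Helv. \textbf{95} (2020), 99--127.

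\bibitem{BGM} C. Badea, S. Grivaux and \'E. Matheron, \emph{Rigidity sequences, Kazhdan sets and group topologies on the integers}, arXiv:1812.09014.

\bibitem{BDLR} V. Bergelson, A. del Junco, M. Lema\'nczyk and J. Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1464--1502.

\bibitem{B} J. Bourgain, \emph{On the maximal ergodic theorem for certain subsets of the integers}, Israel J. Math. \textbf{61} (1988), 39--72.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{EG} T. Eisner and S. Grivaux, \emph{Hilbertian Jamison sequences and rigid dynamical systems}, J. Funct. Anal. \textbf{261} (2011), 2013--2052.

\bibitem{Ka} S. Kadyrov, \emph{Nonconcentration for circle endomorphisms and lacunary Kazhdan sets}, arXiv:2612.50253.

\bibitem{KK} J.-P. Kahane and Y. Katznelson, \emph{Entiers al\'eatoires, ensembles de Sidon, densit\'e dans le groupe de Bohr et ensembles d'analyticit\'e}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 21--24.

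\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{R} I. Z. Ruzsa, \emph{Arithmetical topology}, in Number Theory, Vol. I (Budapest, 1987), Colloq. Math. Soc. J\'anos Bolyai \textbf{51}, North-Holland, 1990, 473--504.

\end{thebibliography}

\end{document}
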